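\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\iv}[1]{\langle #1\rangle}

\title[Frame sets for monotone windows and Cauchy kernels]{Frame sets for monotone windows and for sums of modulated Cauchy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the frame set $\F_g$ explicitly for every non-increasing window $g$ supported on a semi-axis. Up to the Fourier transform and a shift, this class contains the sinc-function and all its imaginary shifts.

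We also study the windows $P(t)/(t-iw)$, $P(t)=\sum_k a_ke^{2\pi ib_kt}$. We weaken the known sufficient condition for $\F_g$ to be maximal, and we find $\F_g$ for every two-term sum $P$, which shows that the new condition is sharp for such sums. For finite sums with coefficients of any size we find $\F_g$ outside countably many curves, under a non-degeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}

Time-frequency analysis seeks stable expansions of functions from $L^2(\R)$ in translates and modulations of one fixed window. The simplest systems of this kind are indexed by a rectangular lattice.

\begin{definition}
The Gabor system with window $g\in L^2(\R)$ and parameters $\alpha,\beta>0$ is
$$\G(g;\alpha,\beta)=\{g_{m,n}\}_{m,n\in\Z},\qquad g_{m,n}(t)=e^{2\pi i\beta mt}g(t-\alpha n).$$
\end{definition}

Stable expansions exist when there are $A,B>0$ with
\begin{equation}\label{frame}
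A\|f\|_2^2\leq\sum_{m,n}|(f,g_{m,n})|^2\leq B\|f\|_2^2,\qquad f\in L^2(\R).
\end{equation}

\subsection{Gabor frames}
A system satisfying \eqref{frame} is a \emph{frame}, and the \emph{frame set} $\F_g$ consists of the pairs $(\alpha,\beta)$ for which this happens. One always has $\F_g\subset\{\alpha\beta\leq1\}$, see \cite{Gro}. We call $\F_g$ \emph{maximal} if equality holds.

The frame set is known for the Gaussian \cite{L,S,SW} and, more generally, for totally positive functions \cite{GS,GRS,TP}. It is also known for rational functions of Herglotz type \cite{BKL}, for the Haar function \cite{DZ} and for the first Hermite function \cite{FP}. The starting point of this paper is the work of Belov and Semenov \cite{BS}. They proved that the shifted sinc-function $\frac{\sin\pi b(t-iw)}{t-iw}$, $b>0>w$, has frame set $\{\alpha\beta\leq1,\ \beta\leq b\}$, and that
\begin{equation}\label{cauchy}
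g(t)=\frac{P(t)}{t-iw},\qquad P(t)=1+\sum_{k\geq1}a_ke^{2\pi ib_kt},\qquad w<0,\quad b_k>0,
\end{equation}
has maximal frame set if $\sum_{k\geq1}|a_k|e^{2\pi|w|b_k}<1$.

The Fourier transform of the shifted sinc-function decreases on its support. Janssen \cite{Jans} showed that integrable strictly decreasing windows on a semi-axis give frames when $1/(\alpha\beta)$ is an integer. Belov and Kulikov \cite{BK1} found the whole frame set for \emph{stably decreasing} windows, those with $g(x+t)\leq q(t)g(x)$ for $x\geq0$, $t>0$ and some $q(t)<1$. This assumption forces exponential decay and excludes flat pieces. At the other extreme is the characteristic function of an interval, whose intricate frame set was found by Dai and Sun \cite{DS}.

\subsection{Monotone windows}
Our first result covers all monotone windows. Let $g\neq0$ vanish on $(-\infty,0)$ and be non-increasing, bounded and integrable on $(0,\infty)$. The last two conditions cost nothing: the upper bound in \eqref{frame} requires $g,\hat g\in L^\infty$, and a non-negative function with bounded Fourier transform is integrable. Write $g(t)=\nu((t,\infty))$ for $t\geq0$, where $\nu=-dg$ is a finite measure on $(0,\infty)$.

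Throughout the paper
$$\theta=\alpha\beta\leq1,\qquad h=1-\theta .$$
For integers $m,L\geq0$ with $Lh<\theta$ put
\begin{equation}\label{cmL}
c(m,L)=m+h\sum_{i=1}^L\bigl(m+\fl{i\rho}+\lceil i\rho\rceil\bigr),\qquad\text{where }\rho=\frac{mh}{\theta-Lh}.
\end{equation}

\begin{definition}
Let $\theta=p/q$ in lowest terms. A triple of integers $(n,\ell,L)$ is \emph{admissible} if
$$p=n\ell+L(q-p),\qquad \ell\geq1,\qquad 0\leq L<n.$$
If $L\in\{0,n-1\}$, its \emph{level set} is $\mathcal N=\{0,1,2,\dots\}$. Otherwise a level set is any set $\mathcal N=\{N\geq0: N\equiv0\text{ or }N\equiv N_0 \pmod n\}$ with $N_0$ coprime to $n$. A \emph{comb} is a set
$$\{c(N\ell,L): N\in\mathcal N\cap d\Z\}+I,$$
where $d\geq1$ is an integer and $I\ni0$ is a half-open interval, of length $\ell/q$ if $d\geq2$ and of length $(\ell-1)/q>0$ if $d=1$.
\end{definition}

\begin{theorem}\label{mainth}
Let $g$ be as above, let $\theta=\alpha\beta\leq1$, and let $\nu_\beta$ be the image of $\nu$ under $t\mapsto\beta t$. The system $\G(g;\alpha,\beta)$ fails to be a frame if and only if $\nu_\beta$ is concentrated on one of the following sets:
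\begin{enumerate}
\item the interval $(0,\theta)$;
\item for irrational $\theta$, a progression $d\Z$ with an integer $d\geq2$, or a single point $c(m,L)$ with $m\geq2$, $L\geq1$;
\item for rational $\theta$, a comb.
\end{enumerate}
\end{theorem}

When $\nu$ is a point mass, this is another form of the classification in \cite{DS}, and only formula \eqref{cmL} and the shorter proof are ours. For other windows the list gives simple answers.

\begin{corollary}\label{cor}
Let $g$ be as in Theorem \ref{mainth}.
\begin{enumerate}
\item If $g$ strictly decreases on its support, then $\F_g=\{\alpha\beta\leq1,\ g(\alpha-0)>0\}$.
\item The set $\F_g$ is maximal if and only if it contains the hyperbola $\alpha\beta=1$. This happens if and only if $\nu$ is not concentrated on any set $2T\Z+I$, where $T>0$ and $I\ni0$ is a half-open interval of length $T$.
\end{enumerate}
\end{corollary}

Part (1) removes the stability assumption from \cite[Theorem 1.1]{BK1}. It applies, for instance, to $(1+t)^{-2}\chi_{[0,\infty)}$.

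\subsection{Sums of modulated Cauchy kernels}
Now let $g$ be given by \eqref{cauchy} with complex $a_k$, $\sum|a_k|<\infty$. Set $a_0=1$, $b_0=0$ and
$$H(s)=\sum_{b_k\leq s}a_ke^{2\pi|w|b_k},\qquad\text{so that}\qquad \hat g(s)=-2\pi i\,e^{-2\pi|w|s}H(s).$$
In general $\hat g$ is neither real nor monotone.

\begin{theorem}\label{th2}
Suppose that
\begin{equation}\label{cond}
\sum_{b_k>s}|a_k|e^{\pi|w|b_k}\leq|H(s)|\qquad\text{for all }s\geq0.
\end{equation}
Then $\F_g=\{\alpha\beta\leq1,\ H(\beta-0)\neq0\}$.
\end{theorem}

Both frame set theorems of \cite{BS} are special cases. For the shifted sinc-function, up to a modulation and a constant factor, $H=\chi_{[0,b)}$. For $a_k\geq0$ condition \eqref{cond} says that $\sum_{k\geq1}a_ke^{\pi|w|b_k}\leq1$, so the exponent of \cite{BS} is halved.

For two terms we can treat all values of the coefficient. The case $P(iw)=0$ is the shifted sinc-function, so we leave it out.

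\begin{theorem}\label{th3}
Let $P(t)=1+a_1e^{2\pi ibt}$ with $a_1\neq0$, $P(iw)\neq0$, and put $b^*=b+\frac{\log|a_1|}{2\pi|w|}$. For $\theta=\alpha\beta\leq1$ the system $\G(g;\alpha,\beta)$ fails to be a frame if and only if there are integers $m\geq1$, $L\geq0$ with $Lh<\theta$ such that
$$\alpha b^*=\frac{m\theta}{\theta-Lh}$$
and one of the following holds:
\begin{enumerate}
\item $\theta$ is irrational and $\alpha b=c(m,L)$;
\item $\theta=p/q$, $m=N\ell$ for an admissible triple $(n,\ell,L)$ and some $N$ coprime to $n$, and $|\alpha b-c(m,L)|<\ell/q$.
\end{enumerate}
In particular, $\F_g$ is maximal if and only if $|a_1|e^{\pi|w|b}\leq1$.
\end{theorem}

Thus the exponent in \eqref{cond} cannot be lowered. If one gives up countably many curves, no bound on the coefficients is needed at all.

\begin{theorem}\label{th4}
Let $P$ be a finite sum, $0=b_0<b_1<\dots<b_M$, $M\geq1$, and let $H(b_k)\notin\{0,P(iw)\}$ for $0\leq k<M$. Suppose that $\alpha\beta<1$ is irrational and that
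$$b_k-b_l\notin\beta\Z+\alpha^{-1}\Z\qquad\text{for }k\neq l.$$
Then $\G(g;\alpha,\beta)$ is a frame if and only if $H(\beta-0)\neq0$, that is, unless $P(iw)=0$ and $\beta>b_M$.
\end{theorem}

Irrational densities were treated earlier for rational functions \cite{BKL} and for sufficiently generic compactly supported windows \cite{BK2}. Our windows behave differently, since by Theorem \ref{th3} they can fail to give frames at irrational densities. For three or more terms violating \eqref{cond} we do not describe $\F_g$ on the excluded curves.

\smallskip
{\bf Organization of the paper and notation.} Section \ref{MC} reduces Theorem \ref{mainth} to a question about \emph{balanced sets}, and Section \ref{BAL} classifies these sets. Theorem \ref{mainth} and Corollary \ref{cor} are proved in Section \ref{MR}, Theorems \ref{th2} and \ref{th3} in Section \ref{CK}, and Theorem \ref{th4} in Section \ref{GEN}.

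We use $\hat g(s)=\int g(t)e^{-2\pi its}dt$ and write $\{t\}=t-\fl t$. The notation $U\lesssim V$ means $U\leq CV$ with a constant independent of the variables in question.

\section{Main criterion}\label{MC}

By dilation, $\G(g;\alpha,\beta)$ is a frame if and only if $\G(g(\cdot/\beta);\theta,1)$ is. So we work with the lattice $\theta\Z\times\Z$.

Call a function $\Phi$ from $\R$ to a Banach space \emph{regular} if the limits $\Phi^\pm(t)=\Phi(t\pm0)$ exist everywhere and the numbers $F_l=\sup_{[l-1,l+1]}\|\Phi\|$, $l\in\Z$, have finite sum. For $x\in\R$ and a bounded function $v:x+\Z\to\mathbb C$ put
$$(A^\pm_{\Phi,x}v)(y)=\sum_{j\in x+\Z}\Phi^\pm(j-y)v(j),\qquad y\in\theta\Z.$$
These operators are uniformly bounded on $\ell^2$ by the Schur test. For a regular scalar function $\varphi$, the Ron--Shen criterion \cite{RS} (see also \cite[Proposition 6.3.4]{Gro}) states that $\G(\varphi;\theta,1)$ is a frame if and only if
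\begin{equation}\label{RS}
\|v\|_2\lesssim\|A^+_{\varphi,x}v\|_2\quad\text{for almost all $x$ and all }v\in\ell^2,
\end{equation}
with a constant independent of $x$.

The next lemma is a version of a standard tool. It combines Sj\"ostrand's commutator argument \cite{Sj} with Beurling's weak limits, as in \cite{GRS}. We include the proof because our functions are discontinuous and vector-valued.

\begin{lemma}\label{limit}
{\rm(a)} Let $\Phi$ be regular and $\inf_x\inf_{\|v\|_2=1}\|A^+_{\Phi,x}v\|_2=0$. Then $A^\pm_{\Phi,x}v=0$ for some $x$, some sign and some $v$ with $|v(x)|=\|v\|_\infty=1$.

{\rm(b)} Let $\varphi$ be a regular scalar function, and let $A^\pm_{\varphi,x}v=0$ for some $x$, some sign and a bounded $v\neq0$. If $v$ has finite support, or if $\sum_{|j|\leq R}|v(j)|^2\gtrsim R$ for large $R$, then $\G(\varphi;\theta,1)$ is not a frame.
\end{lemma}

\begin{proof}
(a) Write $A=A^+_{\Phi,x}$ and suppose that $\|v\|_\infty\leq C\|Av\|_\infty$ for all $x$ and $v$. For an integer $R\geq1$ take the partition of unity $\eta_k(t)=(1-|t/R-k|)_+$. Given $v\in\ell^2$, let $m_k=\|\eta_kv\|_\infty$. Writing $v=\sum_i\eta_{k+i}v$ we get
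$$\|A(\eta_kv)-\eta_kAv\|_\infty\leq\sum_i\varepsilon_im_{k+i},\qquad
\varepsilon_i=\begin{cases}\sum_lF_l\min\bigl(1,\frac{|l|+1}R\bigr),&|i|\leq2,\\[3pt] \sum_{|l-iR|\leq2R}F_l,&|i|\geq3.\end{cases}$$
Since $\sum_i\varepsilon_i\to0$ as $R\to\infty$, we can fix $R$ with $C\sum_i\varepsilon_i\leq1/2$. From $m_k\leq C\|\eta_kAv\|_\infty+C\sum_i\varepsilon_im_{k+i}$ and Young's inequality we obtain $\|m\|_2\leq2C\|Av\|_2$. But $\|v\|_2^2\leq4R\|m\|_2^2$, which contradicts the hypothesis.

Hence there are $x_k$ and $v_k$ with $\|v_k\|_\infty=1$ and $\|A^+_{\Phi,x_k}v_k\|_\infty\to0$. Translating by elements of $\theta\Z$, we may assume that $x_k\in[0,\theta)$ and $|v_k(x_k)|\to1$. Pass to a subsequence along which $x_k\to x$, the sequence $x_k$ is non-increasing or strictly increasing, and $v_k(x_k+i)$ converges for every $i\in\Z$. Dominated convergence gives the claim, with sign $+$ in the first case and $-$ in the second.

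(b) Let $v_R=v\chi_{[-R,R]}$ and $A=A^\pm_{\varphi,x}$. As $Av=0$, we can express $Av_R(y)$ through the points $j$ for which exactly one of $j,y$ lies in $[-R,R]$. Therefore
$$\|Av_R\|_2^2\lesssim\|Av_R\|_1\lesssim\sum_lF_l\min(|l|+1,R)=o(R).$$
So in both cases there are finitely supported vectors $u$ with $\|Au\|_2/\|u\|_2$ arbitrarily small. For a fixed $u$, moved to $x'+\Z$, we have $A^+_{\varphi,x'}u\to Au$ in $\ell^2$ as $x'\to x\pm0$. Thus \eqref{RS} fails.
\end{proof}

Once a sign is chosen, $\iv{s,t}$ denotes $[s,t)$ for the sign $+$ and $(s,t]$ for the sign $-$.

\begin{definition}
Let $c>0$. A non-empty set $J\subset x+\Z$ is \emph{$c$-balanced of level $N$} if $\#(J\cap\iv{y,y+c})=N$ for all $y\in\theta\Z$.
\end{definition}

Since $\theta\leq1$, an interval $\iv{s,s+\theta}$ contains at most one point of $J$. Comparing the counts at $y$ and $y+\theta$, we see that $J$ is $c$-balanced if and only if
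\begin{equation}\label{bal}
J\cap\iv{y,y+\theta}\neq\emptyset\iff J\cap\iv{y+c,y+c+\theta}\neq\emptyset,\qquad y\in\theta\Z.
\end{equation}
We always enumerate $J=\{j_k\}$ in increasing order. If the level is $N$, then
\begin{equation}\label{shift}
j_k\in\iv{y,y+\theta}\iff j_{k+N}\in\iv{y+c,y+c+\theta}.
\end{equation}
If $N\geq1$, then $J$ has bounded gaps, $k$ runs over $\Z$, and for $s\mid N$ the set $\{j_{sk}\}$ is $c$-balanced of level $N/s$.

\begin{theorem}\label{crit}
Let $g$ be as in Theorem \ref{mainth}. The system $\G(g;\theta,1)$ fails to be a frame if and only if there are a sign, a set $J$ and an integer $d\geq2$ such that, for $\nu$-almost every $c$, the set $J$ is $c$-balanced of level $N(c)\in d\Z$.
\end{theorem}

\begin{proof}
We may assume that $\nu$ has mass one. The function $g$ is regular, and $A=A^\pm_{g,x}$ is given by
$$Av(y)=\int\sum_{j\in\iv{y,y+c}}v(j)\,d\nu(c).$$
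Suppose that $J$ exists. If $N(c)=0$ almost everywhere, let $v$ be the characteristic function of one point of $J$. Otherwise let $v(j_k)=e^{2\pi ik/d}$ and $v=0$ off $J$. Then $Av=0$, and Lemma \ref{limit}(b) applies.

For the converse put $B_cv(y)=\sum_{j\in\iv{y+c,y+c+\theta}}v(j)$. Each sum has at most one term, and each $j$ occurs for exactly one $y$. So every $B_c$ is an isometry of $\ell^2$. Moreover,
$$Av(y)-Av(y+\theta)=B_0v(y)-\int B_cv(y)\,d\nu(c).$$
Consequently, for $v\in\ell^2$,
\begin{equation}\label{energy}
\int\|B_0v-B_cv\|_2^2\,d\nu(c)=2\operatorname{Re}\Bigl(B_0v-\int B_cv\,d\nu(c),\,B_0v\Bigr)\leq4\|Av\|_2\|v\|_2.
\end{equation}
Define $\Phi:\R\to\mathbb C\oplus L^1(\nu)$ by
$$\Phi(t)=\bigl(g(t),\ c\mapsto\chi_{[0,\theta)}(t)-\chi_{[c,c+\theta)}(t)\bigr).$$
This function is regular, because $\|\Phi(t)\|\leq g(t)+\chi_{[0,\theta)}(t)+\nu((t-\theta,t])$. If the system is not a frame, then \eqref{energy} and the Cauchy inequality show that $\Phi$ satisfies the hypothesis of Lemma \ref{limit}(a). We obtain a sign and a bounded $v\neq0$ such that $Av=0$, and $B_0v=B_cv$ for all $c$ in a set $C$ of full $\nu$-measure.

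By \eqref{bal}, the support $J$ of $v$ is $c$-balanced for $c\in C$. If $N(c)=0$ almost everywhere, we are done. Otherwise \eqref{shift} gives $v(j_{k+N(c)})=v(j_k)$ for $c\in C$. So $v(j_k)$ has period $d=\gcd N(C)$. If $d=1$, then $v$ equals a constant $v_0\neq0$ on $J$, and $Av=v_0\int N\,d\nu\neq0$. Hence $d\geq2$.
\end{proof}

\section{Balanced sets}\label{BAL}

Balanced sets of levels one and two appear in \cite{DS} as binary solutions of linear systems. Dai and Sun study them by collapsing the holes of an invariant set, which turns the dynamics into a rotation. The function $e$ below is essentially the inverse of their collapsing map. We show that it satisfies a difference equation which can be solved explicitly.

\subsection{The difference equation}
Let $\mu$ be a positive $\theta$-periodic measure with mass one per period. Its \emph{profile} is the non-decreasing right-continuous function $e$ which carries Lebesgue measure to $\mu$ and maps $(0,1)$ into $\iv{0,\theta}$. It satisfies $e(\tau+1)=e(\tau)+\theta$. If $K=\mu(\iv{0,c})$, then $e(K-0)\leq c\leq e(K)$. Put $\tilde e(\tau)=e(\tau)+h\fl\tau$, so that $\tilde e(\tau+1)=\tilde e(\tau)+1$.

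\begin{lemma}\label{profile}
Let $K=\mu(\iv{0,c})$. The following are equivalent:
\begin{enumerate}
\item the restrictions of $\mu$ to $\iv{0,\theta}$ and to $\iv{c,c+\theta}$ have the same projection to $\R/\Z$;
\item $e(K+\tau)=\tilde e(\theta K+\tau)$ for $0\leq\tau<1$;
\item for all $\tau\in\R$,
\begin{equation}\label{diff}
e(\tau+hK)-e(\tau)=h\bigl(\fl\tau-\fl{\tau-\theta K}\bigr).
\end{equation}
\end{enumerate}
If \eqref{diff} holds up to an additive constant, then it holds exactly. If \eqref{diff} holds with $K=m/(\theta-Lh)$, where $m,L\geq0$ are integers and $Lh<\theta$, then $e(K)-e(0)=c(m,L)$.
\end{lemma}

\begin{proof}
The function $\tilde e$ is non-decreasing and carries Lebesgue measure to the $1$-periodization $\tilde\mu$ of $\mu|_{\iv{0,\theta}}$. If (1) holds, then $\tilde\mu=\mu$ on $\iv{c,c+\theta}$. The preimages of this interval under $e$ and $\tilde e$ are $(K,K+1)$ and some $(\kappa,\kappa+1)$, up to endpoints. Non-decreasing right-continuous functions on $[0,1)$ with the same distribution coincide, so $e(K+\tau)=\tilde e(\kappa+\tau)$ for $0\leq\tau<1$. Integration in $\tau$ gives $\theta K=\theta\kappa+h\kappa=\kappa$, which proves (2). Conversely, (2) implies (1) because $\tilde e$ modulo $1$ is $1$-periodic.

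Statement (2) is \eqref{diff} on $[\theta K,\theta K+1)$. Both sides of \eqref{diff} are $1$-periodic with mean $\theta hK$. This gives the equivalence of (2) and (3), and the claim about the constant.

Finally, let $K=m/(\theta-Lh)$. Then $\rho=hK$, $\theta K=m+L\rho$ and $K=m+(L+1)\rho$. Summing \eqref{diff} over $\tau=0,\rho,\dots,L\rho$ we get
$$e(K)-e(0)=m\theta+h\sum_{i=0}^L\bigl(\fl{i\rho}+m+\lceil(L-i)\rho\rceil\bigr)=c(m,L).\qedhere$$
\end{proof}

We will use the following consequence of \eqref{bal}:
\begin{equation}\label{obs}
\parbox{0.85\textwidth}{\it if a set $E$ is $\theta$-periodic, and $E\cap\iv{0,\theta}$ and $E\cap\iv{c,c+\theta}$ coincide modulo $1$, then every non-empty set $E\cap(x+\Z)$ is $c$-balanced.}
\end{equation}

\subsection{Irrational density}

\begin{proposition}\label{irr}
Let $\theta$ be irrational.

{\rm(a)} Let $J$ be $c$-balanced of level $N(c)$ for all $c\in C\subset(0,\infty)$, with $N\not\equiv0$. Then there are an integer $L\geq0$ with $Lh<\theta$ and a real $t\geq1$ such that, for all $c\in C$, the number $m=tN(c)$ is a positive integer and $c=c(m,L)$. If $L\geq1$, then $C$ is a single point. Moreover, $j_k/k\to t\theta/(\theta-Lh)$ as $k\to\pm\infty$.

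{\rm(b)} Let $c=c(m,L)$, $m\geq1$. There is a $c$-balanced set of level one with $j_k=\frac{m\theta}{\theta-Lh}k+O(1)$. There is also a $c$-balanced set of level at least $m$.
\end{proposition}

\begin{proof}
(a) Let $\mu_0$ be any vague limit point, as $R\to\infty$, of the measures $\frac1R\sum_{i=1}^R\sum_{j\in J}\delta_{j-i\theta}$ or of the measures $\frac1R\sum_{i=1}^R\sum_{j\in J}\delta_{j+i\theta}$. It is $\theta$-periodic. By Weyl's equidistribution theorem it is dominated by Lebesgue measure, so it has no atoms. Hence $\mu_0([0,c))=N(c)$ for $c\in C$, and by \eqref{bal} the measure $\mu_0$ has property (1) of Lemma \ref{profile}. Put $\omega=\mu_0([0,\theta))>0$. Let $e$ be the profile of $\mu_0/\omega$, and let $\sigma(\tau)=e(\tau)-e(\tau-0)$.

Fix $c\in C$ with $N(c)\geq1$, and let $K=N(c)/\omega$, $\rho=hK$. By \eqref{diff},
\begin{equation}\label{jumps}
\sigma(\tau+\rho)-\sigma(\tau)=h\bigl(\chi_\Z(\tau)-\chi_\Z(\tau-\theta K)\bigr).
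\end{equation}
If $\rho$ were rational, then $\theta K=\rho\theta/h$ would be irrational, and summing \eqref{jumps} over the finite set $\rho\Z$ modulo $1$ would give $0=h$. So $\rho$ is irrational. Since $\sigma$ is summable over a period, $\sigma(\tau+i\rho)\to0$ as $|i|\to\infty$, and therefore
$$\sigma(\tau)=h\sum_{i\geq1}\bigl(\chi_\Z(\tau-i\rho)-\chi_\Z(\tau-i\rho-\theta K)\bigr).$$
We must have $\theta K=m+L\rho$ for some integers $m,L$, since otherwise $\sigma(i\rho)=h$ for all $i\geq1$. Also $L\geq0$, since otherwise $\sigma(0)=-h$. Thus, modulo $1$, the function $e$ has jumps of size $h$ at $\rho,2\rho,\dots,L\rho$ and no other jumps. In particular, $L$ does not depend on $c$.

The measure $\mu_0$ vanishes on $L$ intervals of length $h$ in each period, so $0<\omega\leq\theta-Lh$. Hence $m=K(\theta-Lh)=tN(c)$ with $t=(\theta-Lh)/\omega\geq1$. The function $e$ is continuous at $0$ and at $K=m+(L+1)\rho$. So $e(0)=0$ and $c=e(K)=c(m,L)$. No $c'\in C$ has level zero, because this would give $c'\leq e(0)=0$.

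Let $L\geq1$, and let another point of $C$ give $m'$ and $\rho'$. Comparing the jumps, we find $\rho'\equiv i\rho$ and $\rho\equiv i'\rho'$ modulo $1$ with $i,i'\geq1$. So $ii'=1$, and $(m-m')h/(\theta-Lh)$ is an integer. As $\theta$ is irrational, $m=m'$.

Finally, the number $c(m,L)\in m+h\Z$ determines $m$. It then determines $L$, being strictly increasing in $L$. So $\omega$ is the same for all limit points $\mu_0$. This means that $J$ has density $\omega/\theta$ on both semi-axes, which is the last claim.

(b) Take the sign $+$, let $K=m/(\theta-Lh)$, $\rho=hK$, and define
$$e(\tau)=(\theta-Lh)\tau+h\sum_{i=1}^L\bigl(\fl{\tau-i\rho}-\fl{-i\rho}\bigr).$$
This is the profile of $(\theta-Lh)^{-1}\chi_E\,dt$, where $E=e(\R)$. It satisfies \eqref{diff} up to a constant, hence exactly, and $e(K)=c$. By statement (2) of Lemma \ref{profile} the set $E$ satisfies the hypothesis of \eqref{obs}. The mean over $x\in[0,1)$ of $\#(E\cap(x+\Z)\cap[0,c))$ is $|E\cap[0,c)|=m$. So one of the sets $E\cap(x+\Z)$ has level at least $m$.

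Now let $j_k=e(k\rho)/h=\theta Kk+O(1)$. By \eqref{diff} the $j_k$ are integers, and they strictly increase. Put $\tau=\{k\rho\}$ and $y_k=\theta(j_k+\fl{k\rho})$. Then $j_k-y_k=e(\tau)\in[0,\theta)$, and
$$j_{k+1}-y_k=e(\tau)-\fl{\tau-\theta K}=\tilde e\bigl(\theta K+\{\tau-\theta K\}\bigr)=e\bigl(K+\{\tau-\theta K\}\bigr)\in[c,c+\theta).$$
So \eqref{shift} holds with $N=1$, and $\{j_k\}$ is $c$-balanced of level one.
\end{proof}

\subsection{Rational density}
Let $\theta=p/q$ in lowest terms and $r=q-p$. The formulas $E=J+\theta\Z$ and $J=E\cap(x+\Z)$ give a bijection between $p$-periodic sets $J\subset x+\Z$ and $\theta$-periodic sets $E\subset x+q^{-1}\Z$. Both sets have the same number $n$ of points per period, and $E$ is the disjoint union of the sets $J-i\theta$, $0\leq i<q$. Enumerate $E=\{e_i\}$ in increasing order with $e_0,\dots,e_{n-1}\in\iv{0,\theta}$. The gaps $\sigma_i=q(e_i-e_{i-1})$ are positive integers, have period $n$, and add up to $p$ over a period. Let $I_E$ be $(e_{-1},e_0]$ for the sign $+$ and $[e_{-1},e_0)$ for the sign $-$. Then $0\in I_E$.

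We apply Lemma \ref{profile} to the counting measure of $E$ divided by $n$, whose profile is $e(\tau)=e_{\fl{n\tau}}$. Write $\delta_i=\chi_{n\Z}(i)$. Taking jumps in \eqref{diff} and using \eqref{bal} and \eqref{obs}, we find that $J$ is $c$-balanced of level $N$ if and only if $\#(E\cap\iv{0,c})=Nq$ and
\begin{equation}\label{gapeq}
\sigma_{i+Nr}-\sigma_i=r(\delta_i-\delta_{i-Np}),\qquad i\in\Z.
\end{equation}

For an admissible triple we have $\gcd(n,r)=1$, because $\gcd(p,r)=1$. So, given a level set, we can define gaps by
\begin{equation}\label{gaps}
\sigma_{ir}=\ell+r\sum_{s=1}^L\delta_{i-sN_0},
\end{equation}
where we take $N_0=1$ if $L\in\{0,n-1\}$. They add up to $p$ over a period.

\begin{proposition}\label{rat}
{\rm(a)} Let $(n,\ell,L)$ be admissible, let $E$ have the gaps \eqref{gaps}, and let $N\in\mathcal N$. Then $c(N\ell,L)=e_{Nq}-e_0$. The set $J$ is $c$-balanced of level $N$ if and only if $c\in c(N\ell,L)+I_E$. Every half-open interval of length $\ell/q$ containing $0$ equals $I_E$ for a suitable sign and a suitable such $E$.

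{\rm(b)} Let $J$ be $p$-periodic with $n$ points per period, and $c$-balanced of level $N(c)$ for $c\in C$. Suppose that $\gcd(n,N(C))=1$. Then $E$ has the gaps \eqref{gaps} for an admissible triple $(n,\ell,L)$ and a level set $\mathcal N\supset N(C)$. The triple and the level set depend only on $n$ and $N(C)$.
\end{proposition}

\begin{proof}
All congruences are modulo $n$. If $\gcd(n,r)=1$ and $Lr\equiv p$, then in terms of $z_i=\sigma_{ir}$ equation \eqref{gapeq} reads
\begin{equation}\label{zeq}
z_{i+N}-z_i=r(\delta_i-\delta_{i-NL}).
\end{equation}

(a) The sequence \eqref{gaps} satisfies \eqref{zeq} for $N\equiv0$ and for $N\equiv N_0$. It does so for all $N$ if $L=0$ or $L=n-1$, when it equals $\ell$ or $\ell+r-r\delta_i$. So \eqref{diff} holds for $K=Nq/n=N\ell/(\theta-Lh)$, and $e_{Nq}-e_0=c(N\ell,L)$ by Lemma \ref{profile}. Since $q\equiv(L+1)r$, in each case $\sigma_{Nq}=z_{N(L+1)}=\ell=\sigma_0$. The condition $\#(E\cap\iv{0,c})=Nq$ says that $c$ lies between $e_{Nq-1}$ and $e_{Nq}$, that is, $c\in c(N\ell,L)+I_E$. The last claim follows by translating $E$.

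(b) If $n=1$, take $\ell=p$ and $L=0$. Let $n>1$. Then $p>1$ and $r>0$. Summing \eqref{gapeq} over the multiples $i$ of $s=\gcd(n,r)$ in one period, we get $s\mid Np$, and hence $s\mid N$, for all $N\in N(C)$. So $s=1$. Define $L\in[0,n)$ by $Lr\equiv p$, and put $\ell=(p-Lr)/n$.

Suppose that $N,N'\in N(C)$ are distinct and non-zero modulo $n$. The difference operators with steps $N$ and $N'$ commute. So \eqref{zeq} gives an equality of multisets of residues,
$$\{-N',\ NL,\ N'L-N\}=\{-N,\ N'L,\ NL-N'\}.$$
The residue $-N'$ must occur on the right, so either $NL\equiv0$ or $N'(L+1)\equiv0$. Comparing the remaining elements, we get $N'L\equiv0$ in the first case and $N(L+1)\equiv0$ in the second. No non-zero residue is annihilated by both $L$ and $L+1$. Hence one of these two numbers annihilates all of $N(C)$. As $\gcd(n,N(C))=1$, this forces $L\in\{0,n-1\}$.

If there is no such pair $N,N'$, then $N(C)$ contains exactly one non-zero residue $N_0$, and $N_0$ is coprime to $n$. In all cases the right-hand side of \eqref{gaps} solves \eqref{zeq} for every $N\in N(C)$. Its difference with $z_i$ is invariant under shifts by $n$ and by $N(C)$, so it is constant. The constant is zero because both sequences add up to $p$. Finally, $\ell=\sigma_0\geq1$.
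\end{proof}

It remains to pass from arbitrary balanced sets to periodic ones.

\begin{lemma}\label{period}
Let $\theta=p/q$, and let $J$ be $c$-balanced of level $N(c)$ for $c\in C$, with $N\not\equiv0$. Then $\tilde J=J+p\Z=\{\tilde\jmath_k\}$ is $c$-balanced for $c\in C$. Let $\tilde d$ be the greatest common divisor of its levels. Then $\{k:\tilde\jmath_k\in J\}$ is a union of exactly $\gcd N(C)$ residue classes modulo $\tilde d$. In particular, $\tilde d\geq\gcd N(C)$.
\end{lemma}

\begin{proof}
Property \eqref{bal} is preserved by unions and by the shift by $p\in\theta\Z$. Let $\tilde N(c)$ be the level of $\tilde J$. By \eqref{bal} for $J$ and \eqref{shift} for $\tilde J$, we have $\tilde\jmath_k\in J$ if and only if $\tilde\jmath_{k+\tilde N(c)}\in J$. So the set of indices is a union of, say, $u$ classes modulo $\tilde d$. Then $N(c)=u\tilde N(c)/\tilde d$, whence $u=\gcd N(C)$.
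\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{MR}

We may take $\beta=1$. We show that the condition of Theorem \ref{crit} holds exactly when $\nu$ is concentrated on one of the listed sets.

\smallskip
{\bf Level zero.} Suppose that $N(c)=0$ almost everywhere. A point of $J$ lies in some $\iv{y,y+\theta}$ but not in $\iv{y,y+c}$, so $c<\theta$ almost everywhere. Conversely, for the sign $-$ the set $\{0\}$ is $c$-balanced of level zero for every $c<\theta$. This accounts for case (1). In the necessity parts below, $C$ is a set of full measure on which $J$ is balanced, $N\not\equiv0$ and $\gcd N(C)\geq2$.

\smallskip
{\bf Irrational $\theta$.} Apply Proposition \ref{irr}(a). If $L\geq1$, then $C=\{c(m,L)\}$ with $m=tN\geq2$. If $L=0$, then $C$ consists of the integers $tN(c)$, and their greatest common divisor is $t\gcd N(C)\geq2$.

Conversely, if $\nu$ is concentrated on $d\Z$, take $J=\Z$. If it is concentrated at $c(m,L)$ with $m\geq2$, use Proposition \ref{irr}(b).

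\smallskip
{\bf Rational $\theta$.} By Lemma \ref{period} we may assume that $J$ is $p$-periodic, with $n_1$ points per period. Let $s=\gcd(n_1,N(C))$. If $s=1$, then by Proposition \ref{rat} the set $C$ lies in a comb with $d=\gcd N(C)\geq2$ and $I=I_E$.

Let $s\geq2$. The sets $J'=\{j_{sk}\}$ and $J''=\{j_{sk+1}\}$ are $p$-periodic with $n=n_1/s$ points per period, and both have levels $N(c)/s$. By Proposition \ref{rat} the corresponding sets $E'$ and $E''$ have the same gaps, and
$$c\in c\bigl(\ell N(c)/s,\,L\bigr)+(I_{E'}\cap I_{E''}),\qquad c\in C.$$
Since $E'\neq E''$, the intervals $I_{E'}$ and $I_{E''}$ differ by a non-zero shift from $q^{-1}\Z$. Their intersection contains $0$ and has length at most $(\ell-1)/q$. So $C$ lies in a comb with $d=1$.

Conversely, let $\nu$ be concentrated on a comb. If $d\geq2$, take the set $J$ from Proposition \ref{rat}(a) with $I_E=I$. If $d=1$, choose $E'$ with the gaps \eqref{gaps} and $E''=E'+1/q$ so that $I=I_{E'}\cap I_{E''}$. These sets are disjoint because $\ell\geq2$. Hence $J=J'\cup J''$ is balanced with even levels. \qed

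\begin{proof}[Proof of Corollary \ref{cor}]
(1) Take $\beta=1$, and let $J$ be as in Theorem \ref{crit}. The measure $\nu$ charges every open subinterval of the support of $g$. If $\#(J\cap\iv{0,c})\geq2$ for some $c$ in this support, then the count equals one on such a subinterval, which is impossible. So only level zero can occur, and it occurs exactly when $g(\alpha-0)=0$.

(2) Call a set \emph{thin} if it lies in some set $2T\Z+I$ as in the statement. For $\theta=1$ the only admissible triple is $(1,1,0)$, and the combs are the non-negative parts of the sets $d\Z+I$ with $d\geq2$, $|I|=1$. So if $\nu$ is concentrated on a thin set, then $(T,1/T)\notin\F_g$. It remains to check that every set in Theorem \ref{mainth} is thin. This is clear in cases (1) and (2).

For a comb, recall that $c(N\ell,L)=e_{Nq}-e_0$ and $\ell\leq p/n$. If $L=0$, or if $L=n-1$ (so that $n\mid q$), then $c(N\ell,L)=Np/n$. The comb then lies in $(dp/n)\Z+I$. Here $|I|\leq p/(nq)\leq dp/(2n)$, because $d=1$ implies $q\geq p\geq\ell\geq2$.

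If $0<L<n-1$, the comb lies in $\{0,c^*\}+p\Z+I$ for some $c^*$. Now $n\geq3$ and $q\geq5$, so $|I|\leq p/15$. For one of the values $\xi=1/p$, $\xi=2/p$, the distance from $\xi c^*$ to $\Z$ is at most $1/3$. As $1/3+2/15<1/2$, the comb is thin with $2T=1/\xi$.
\end{proof}

\section{Sums of modulated Cauchy kernels}\label{CK}

Let $g$ be given by \eqref{cauchy}. The system $\G(g;\alpha,\beta)$ is a frame if and only if $\G(\hat g;\beta,\alpha)$ is. After a dilation this becomes $\G(\varphi;\theta,1)$ with the regular window
$$\varphi(t)=e^{-\lambda t}\sum_{c_k\leq t}\gamma_k,\qquad\lambda=\frac{2\pi|w|}\alpha,\quad c_k=\alpha b_k,\quad\gamma_k=a_ke^{\lambda c_k}.$$
For a bounded $v$ put $U(t)=\sum_{j\in\iv{t,\infty}}e^{-\lambda j}v(j)$. Then $A^\pm_{\varphi,x}v=0$ if and only if
\begin{equation}\label{Ueq}
\sum_k\gamma_kU(y+c_k)=0,\qquad y\in\theta\Z.
\end{equation}

In both Theorem \ref{th2} and Theorem \ref{th4}, the equality $H(\beta-0)=0$ implies that $H=0$ on $[\beta,\infty)$. In the first case this follows by letting $s\uparrow\beta$ in \eqref{cond}. Then $\varphi^-$ vanishes on $\theta\Z$, and Lemma \ref{limit}(b) with $v=\chi_{\{0\}}$ shows that the system is not a frame. So in these two theorems only sufficiency remains to be proved.

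\subsection{Proof of Theorem \ref{th2}}
As in \cite{BS,BK1}, we use diagonal dominance after removing a Cauchy factor. Let $\psi(t)=\varphi(t)-e^{-\lambda}\varphi(t-1)$. Then $A^\pm_{\psi,x}u=A^\pm_{\varphi,x}v$ for $v(j)=u(j)-e^{-\lambda}u(j+1)$, and the map $u\mapsto v$ is invertible on $\ell^2$. So if the system is not a frame, Lemma \ref{limit}(a) gives a sign and a vector $u$ with $A^\pm_{\psi,x}u=0$ and $|u(x)|=\|u\|_\infty=1$.

Take $y\in\theta\Z$ with $t=x-y\in\iv{0,\theta}$. Let $i_k\geq0$ be the least integer with $t+i_k\in\iv{c_k,\infty}$. The equation with index $y$ reads
$$\sum_k\gamma_ke^{-\lambda i_k}u(x+i_k)=0.$$
The coefficients with $i_k=0$ add up to $H_0=H(t/\alpha\pm0)$. If $i_k\geq1$, then $c_k\leq t+i_k\leq2i_k$. The second inequality is strict for the sign $+$, and the first for the sign $-$. Together with \eqref{cond} this gives
$$|H_0|\leq\sum_{i_k\geq1}|a_k|e^{\lambda(c_k-i_k)}\leq\sum_{i_k\geq1}|a_k|e^{\lambda c_k/2}\leq|H_0|,$$
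and the middle inequality is strict unless $a_k=0$ whenever $i_k\geq1$. So all these $a_k$ vanish and $H_0=0$. Since $t\in\iv{0,\theta}$, it follows that $H(\beta-0)=0$. \qed

\subsection{Proof of Theorem \ref{th3}}
Write $c=\alpha b$, $\gamma=\gamma_1$ and $\kappa=\alpha b^*$. Then $|\gamma|=e^{\lambda\kappa}$ and $\gamma\neq-1$.

Suppose that the system is not a frame, and let $v$ be given by Lemma \ref{limit}(a). Put $\tilde v(j)=e^{-\lambda j}v(j)$. Subtracting consecutive equations \eqref{Ueq} we get $B_0\tilde v=-\gamma B_c\tilde v$, with $B_c$ as in the proof of Theorem \ref{crit}. So the support of $v$ is $c$-balanced of some level $N'$, and $\tilde v(j_k)=-\gamma\tilde v(j_{k+N'})$. As $\gamma\neq-1$, we have $N'\geq1$. Keeping every $N'$-th point, we obtain a set $J=\{j_k\}$ of level one on which
$$|v(j_k)|=\mathrm{const}\cdot e^{\lambda(j_k-\kappa k)}.$$
Since $v$ is bounded, a common limit of $j_k/k$ as $k\to\pm\infty$ can only be $\kappa$.

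For irrational $\theta$, Proposition \ref{irr}(a) now gives $c=c(m,L)$ and $\kappa=m\theta/(\theta-Lh)$. Let $\theta=p/q$, and let $\tilde J=J+p\Z$ have $n$ points per period and level $N$. By Lemma \ref{period} the set $J$ consists of every $N$-th point of $\tilde J$. Hence $\kappa=Np/n$, and $\gcd(N,n)=1$ because $J+p\Z$ is all of $\tilde J$. Proposition \ref{rat} gives an admissible triple with $|c-c(N\ell,L)|<\ell/q$. It remains to note that $Np/n=m\theta/(\theta-Lh)$ for $m=N\ell$.

Conversely, assume the conditions of the theorem. Then there is a $c$-balanced set of level one with $j_k=\kappa k+O(1)$. For irrational $\theta$ this is Proposition \ref{irr}(b). For rational $\theta$ take every $N$-th point of a set from Proposition \ref{rat}(a), with a level set containing $N$. Put $v(j_k)=(-\gamma)^{-k}e^{\lambda j_k}$, and $v=0$ elsewhere. Then $|v(j_k)|$ is bounded above and below. Since $\iv{y,y+c}$ contains exactly one point $j_k$, we have $U(y)=-\gamma U(y+c)$, which is \eqref{Ueq}. By Lemma \ref{limit}(b) the system is not a frame.

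Finally, if $|a_1|e^{\pi|w|b}\leq1$, then $\F_g$ is maximal by Theorem \ref{th2}. Otherwise $b^*>b/2$, and condition (2) holds for $\theta=1$, $\alpha=1/b^*$, $m=1$, $L=0$. \qed

\section{Proof of Theorem \ref{th4}}\label{GEN}

We keep the notation of Section \ref{CK} and put $c=c_M$, $\Gamma=\sum_k\gamma_k=P(iw)$. The assumptions say that:
\begin{itemize}
\item the proper initial sums and the proper final sums of $\gamma_0+\dots+\gamma_M$ are non-zero;
\item $\theta$ is irrational, and $c_k-c_l\notin\Z+\theta\Z$ for $k\neq l$;
\item $\Gamma\neq0$ or $c\geq\theta$.
\end{itemize}
By Lemma \ref{limit}(a) it is enough to show that a solution $U$ of \eqref{Ueq} is constant, for then $v=0$. The function $U$ is constant between consecutive points of a translate of $\Z$. We may assume that it is right-continuous, since the reflection $t\mapsto-t$ replaces $c_k$ by $c-c_k$ and preserves the assumptions. So we have to prove that for every $x$ each solution of
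\begin{equation}\label{rows}
\sum_{k=0}^M\gamma_ku_{\fl{y+c_k}}=0,\qquad y\in x+\theta\Z,
\end{equation}
is constant.

We call this equation the \emph{row} $y$, and the integers from $\fl y$ to $\fl{y+c}$ its \emph{indices}. If a row has at least two indices, its first and last coefficients are non-zero. Every integer is the first index of some row and the last index of some row.

\smallskip
{\bf Case $c<1$.} If $\Gamma=0$, a row with two indices says that $u_n=u_{n+1}$, and every $n$ occurs because $c\geq\theta$. If $\Gamma\neq0$, a row with one index says that $u_n=0$. Such rows occur for arbitrarily large $n$, as $\theta$ is irrational. Since $u_{n+1}=0$ implies $u_n=0$, we get $u=0$.

\smallskip
{\bf Case $c>1$.} We proceed in three steps.

\emph{Step 1: solutions on long blocks extend.} For a block $Q$ of at least $\lceil c\rceil$ consecutive integers, let $W_x(Q)$ be the space of vectors on $Q$ satisfying the rows whose indices all lie in $Q$. The rows can be solved for their first and last unknowns. So the restriction $W_x(Q')\to W_x(Q)$ is injective for $Q\subset Q'$.

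Let $D$ be the minimum of $\dim W_x(Q)$ over all $x$ and $Q$. For fixed $Q$, the space $W_x(Q)$ is a right-continuous step function of $x$ with period $\theta$. So the minimum is attained for some $Q_0$ and all $x\in X+\theta\Z$, where $X$ is an open interval. Then $\dim W_x(Q_0+n)=D$ whenever $x-n\in X+\theta\Z$. As $\theta$ is irrational, such integers $n$ occur with gaps bounded uniformly in $x$. Hence there is $R$ such that $\dim W_x(Q)=D$ for all $x$ whenever $\#Q\geq R$. Restrictions between such blocks are bijective, so every element of $W_x(Q)$ extends to a solution of \eqref{rows}.

\emph{Step 2: moving $x$.} Call $x$ \emph{good} if $u_{-1}=u_0$ for all solutions of \eqref{rows}. By Step 1 this can be tested on the block $[-1,R]$, and also on the block $[-R,0]$. We show that all $x\in[\theta-c,0]$ are good.

Compare the rows in a finite block for $x$ and for $x-\varepsilon$, with small $\varepsilon>0$. A row $y$ changes only if $y+c_k\in\Z$ for some $k$. By the arithmetic assumption there is at most one such pair $(y,k)$. We call this row \emph{special}.

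Suppose that $\{y\}\notin[h,\theta)$ for the special row $y$. Then every integer is the first index of a non-special row. Solutions can thus be continued from a block on the right of the special row by means of non-special rows only. So $W_x(Q)=W_{x-\varepsilon}(Q)$ for every $Q$ with $\#Q\geq R$ and small $\varepsilon$. Continuing from the left, we reach the same conclusion if $\{y+c\}\notin[h,\theta)$.

For $x=0$ the special row is $y=0$, and $\{y\}\notin[h,\theta)$. So every solution satisfies both versions of this row. They differ only in that $\gamma_0u_0$ is replaced by $\gamma_0u_{-1}$. Hence $0$ is good, and so is $-\varepsilon$.

Now suppose that exactly one of $x$ and $x-\varepsilon$ is good. The special row must affect both test blocks, so $y\geq-1$ and $y+c\leq1$. Also $\{y\},\{y+c\}\in[h,\theta)$. Since $c>1$, these conditions give $-\theta\leq y<\theta-c$. If $c\geq2\theta$, there is no such $y$, and every $x$ is good. If $c<2\theta$, no point of $(\theta-c,0)$ is congruent to such a $y$ modulo $\theta$. In both cases all $x\in[\theta-c,0]$ are good.

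\emph{Step 3: conclusion.} Let $u$ solve \eqref{rows}. By Step 2 and translation,
\begin{equation}\label{nojump}
u_{n-1}=u_n\quad\text{whenever there is a row }y\in[n+\theta-c,\,n].
\end{equation}
If $c\geq2\theta$, this applies to every $n$, and $u$ is constant.

Let $1<c<2\theta$. Then each row has two or three indices. A row with indices $n-1,n,n+1$ has $n+1-c\leq y<n$, so $u_{n-1}=u_n$ by \eqref{nojump}. Therefore, for every $n$, a row with last index $n$ reduces to
$$S_nu_{n-1}+(\Gamma-S_n)u_n=0,$$
where $S_n\notin\{0,\Gamma\}$ is a proper initial sum. If $\Gamma=0$, then $u$ is constant. Let $\Gamma\neq0$. As $\theta$ is irrational, \eqref{nojump} applies to some $n$. For this $n$ we get $u_n=0$, and the recurrence gives $u=0$. \qed

\end{document}
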